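\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cC}{\mathfrak C_R}
\newcommand{\Rb}{\overline R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\GL}{GL}

\title{Conductors and the least torsion in modules of differentials}
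\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=\kk\ps{X_1,\dots,X_n}/I$ be a reduced curve singularity over an algebraically closed field of characteristic zero. Suppose that $I\subseteq(X_1,\dots,X_n)^r$ and that the conductor of $R$ contains $\m^N$. We determine the least possible length of the torsion of $\Omega_R$, for all $r$ and $N$ and all large $n$. It is positive exactly when $N\leq r+1$. In particular, Berger's conjecture fails for defining ideals of arbitrarily high order, and it fails with conductor $\m^N$ for every $N\geq4$. The extremal curves have several branches. We also give one criterion for nonzero torsion that extends both main theorems of Maitra and Mukundan.
\end{abstract}
\maketitle

\section{Introduction}

At a smooth point of a curve the module of differentials is free, while at most familiar singular points it has torsion. This article is about how much torsion a singular point must have. Let $\kk$ be an algebraically closed field of characteristic zero and let $P=\kk\ps{X_1,\dots,X_n}$, $n\geq2$, with maximal ideal $\n$. A \emph{curve singularity} will mean a reduced one-dimensional ring $R=P/I$ with $I\subseteq\n^2$. We write $\m$ for its maximal ideal, $\cC$ for its conductor, $\Omega_R$ for its universally finite module of differentials, $\tau(\Omega_R)$ for the torsion submodule, and $\lambda$ for length. In this setting Berger's conjecture reads as follows.

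\begin{conjecturex}[Berger \cite{Berger}]
Every curve singularity satisfies $\tau(\Omega_R)\neq0$.
\end{conjecturex}

Many cases are known; see the survey \cite{Report} and the articles \cite{Guttes,Pohl,HMM,Maitra}. Corti\~nas, Geller and Weibel \cite{CGW} proved the conjecture when $\m^3\subseteq\cC$. For domains, Maitra and Mukundan \cite{MM} reached higher powers. Let $\Mono(I)$ be the smallest monomial ideal containing $I$, and order the generators of $\m$ by valuation. Their principal theorem gives $\tau(\Omega_R)\neq0$ if
\begin{equation}\label{eq:MM}
\m^N\subseteq\cC\qquad\text{and}\qquad X_1^{N-1},\ X_1^{N-2}X_2\notin\Mono(I).
\end{equation}
They asked whether the hypothesis on $\Mono(I)$ can be relaxed, and what happens when $\cC=\m^N$ with $N$ large. Recently Gao \cite{Gao} disproved the conjecture. His curve has several smooth branches and conductor $\m^{32}$, and its ideal is not contained in $\n^3$.

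Our first result gives the exact relation between the conductor, the order of $I$ and the torsion. Put
\[
\kappa_d(n)=(d-1)\binom{n+d-2}{d}\quad(d\geq2),\qquad
\beta(n,r,N)=\sum_{d=\max\{2,N-1\}}^{r}\kappa_d(n).
\]
The sum is positive for $N\leq r+1$ and empty for $N\geq r+2$.

\begin{theoremx}\label{main}
Let $r\geq2$ and $N\geq1$.
\begin{enumerate}
\item If a curve singularity satisfies $I\subseteq\n^r$ and $\m^N\subseteq\cC$, then $N\geq r-1$ and
\[\lambda(\tau(\Omega_R))\geq\beta(n,r,N).\]
\item Let $N\geq r-1$, and let $n$ be sufficiently large in terms of $r$. Then equality holds for some curve singularity of embedding dimension $n$ with $I\subseteq\n^r$ and $\m^N\subseteq\cC$.
\item For all sufficiently large $n$ there is a curve singularity of embedding dimension $n$ with $I\subseteq\n^r$, $\cC=\m^{r+2}$ and $\tau(\Omega_R)=0$.
\end{enumerate}
\end{theoremx}

This answers the questions of \cite{MM} for reduced curves. The condition $\cC=\m^N$ forces torsion if and only if $N\leq3$. When $\m^N\subseteq\cC$, torsion is forced if $\Mono(I)$ contains no monomial of degree $N-2$. For every $N\geq4$, it is not forced if $\Mono(I)$ merely contains none of degree $N-3$.

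For a domain with generators chosen as in \cite{HHMM}, a comparison of valuations shows that $I\subseteq\n^r$ keeps $X_1^r$ and $X_1^{r-1}X_2$ out of $\Mono(I)$. So the nonvanishing in part (1) follows from \cite{MM} for domains, and from \cite{CGW} for $r=2$. Theorem \ref{main} adds the general reduced case, the exact length, and the optimality of the range for every $r$.

Our second result weakens \eqref{eq:MM} itself. When $R$ is a domain, write $\Rb=\kk\ps t$ with valuation $v$, and $\cC=t^{c_R}\Rb$. As in \cite{MM}, we take the images of the variables to be $x_l=\alpha_lt^{a_l}$, with units $\alpha_l$ and $a_1<\dots<a_n$, and we set $o(\alpha)=v(\alpha-\alpha(0))$.

\begin{theoremx}\label{criterion}
Let $R=P/I$ be a curve singularity with $I\subseteq\n^r$, $r\geq2$. Let $\mu$ be a monomial, possibly $1$, let $i\neq j$, and let $y\in R$ be the image of $\mu X_iX_j$. Then $\tau(\Omega_R)\neq0$ in each of the following cases.
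\begin{enumerate}
\item $y\in\cC$ and $\mu X_i,\mu X_j\notin\Mono(I)$.
\item $R$ is a domain, $v(y)+\min\{o(\alpha_i),o(\alpha_j)\}\geq c_R$, and either
\begin{enumerate}
\item $\mu X_i,\mu X_j\notin\Mono(I)$, or
\item $v(y)<(r+2)a_1$.
\end{enumerate}
\end{enumerate}
\end{theoremx}

The choice $\mu=X_1^{N-2}$, $(i,j)=(1,2)$ in (1) gives \eqref{eq:MM}, now for all reduced curves. The choice $\mu=1$ contains the other main theorem of \cite{MM} (Remark \ref{rem:MM}). Case (2b) needs no condition on $\Mono(I)$, and it applies to conductors that do not contain $\m^{r+1}$.

Several ideas in the proofs come from earlier work. We compute modulo exact forms, as in \cite{CGW}. From \cite{Gao} we take the perturbation of a cone over points, the use of linear relations with disjoint supports, and a configuration built from binary matrices of rank one. We also use the stationarity lemma of Blomenhofer and Casarotti \cite{BC}. The new steps are a gluing construction and a tensor construction in Section \ref{sec:points}. They produce a configuration whose general translates detect all differential forms of degree at most $r$.

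The curves in Theorem \ref{main}(2),(3) are not domains. We have not determined whether $I\subseteq\n^r$ and $\m^{r+2}\subseteq\cC$ force torsion in a domain. Theorem \ref{criterion}(2b) covers only part of that range.

\section{Setting and Preliminaries}

Throughout, $R=P/I$ is a curve singularity and $x_i$ is the image of $X_i$. The normalization $\Rb$ is a finite product of copies of $\kk\ps t$. Let $\theta$ be the derivation $t\,\dd/\dd t$ on each factor. Then $\theta f\in f\Rb$ for all $f\in\Rb$. The conductor is a product of ideals $t^c\kk\ps t$ with $c\geq1$, so $\theta(\cC)=\cC$.

\subsection{Torsion and exact forms}
Let $\Omega_P=\bigoplus_iP\,\dd X_i$. Since $g\,\dd f=\dd(gf)-f\,\dd g$, we have $\Omega_R=\Omega_P/(I\Omega_P+\dd I)$. Define
\[
\rho\colon\Omega_P\to\Rb,\qquad \rho\Big(\sum_if_i\,\dd X_i\Big)=\sum_if_i(x)\,\theta x_i .
\]
The image of $\omega$ in $\Omega_{\Rb}$ is $\rho(\omega)\,\dd t/t$, and $\tau(\Omega_R)$ is the kernel of $\Omega_R\to\Omega_{\Rb}$. Consider the vector space
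\[H=\Omega_P/(I\Omega_P+\dd P).\]

\begin{lemma}\label{lem:H}
The natural map identifies $\tau(\Omega_R)$ with the space of classes $[\omega]\in H$ such that $\rho(\omega)\in\theta(\m)$. This space contains $[\omega]$ whenever $\rho(\omega)\in\cC$.
\end{lemma}
\begin{proof}
Suppose that $F\in\n$ and $\rho(\dd F)=0$. Then $F(x)$ is constant on each branch, so $F\in I$. Hence $\tau(\Omega_R)\to H$ is injective. If $\rho(\omega)=\theta F(x)$, then $\omega-\dd F$ is a torsion element with class $[\omega]$. Finally, $\cC=\theta(\cC)\subseteq\theta(\m)$.
\end{proof}

\subsection{The Euler derivation}
Let $P_d$ be the space of homogeneous polynomials of degree $d$, and let $\Omega_d=\bigoplus_iP_{d-1}\,\dd X_i$ be the space of differential forms of degree $d$. Let $\varepsilon=\sum_iX_i\,\partial/\partial X_i$, and let $\iota$ be contraction with $\varepsilon$. Put $K_d=\ker(\iota\colon\Omega_d\to P_d)$. Euler's identity gives
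\[
\Omega_d=\dd P_d\oplus K_d,\qquad \dim K_d=\kappa_d(n).
\]
For $d\leq1$ we set $K_d=0$ and $\kappa_d(n)=0$. Note that $P_1K_d\subseteq K_{d+1}$. Define $\Pi\omega=\iota(\dd\omega)$. By Cartan's formula,
\begin{equation}\label{eq:cartan}
\Pi\omega=d\cdot\omega-\dd(\iota\omega)\qquad(\omega\in\Omega_d).
\end{equation}

\begin{lemma}\label{lem:euler}
Suppose that $I\subseteq\n^r$ and that $\omega\in\Omega_P$ has class zero in $H$. Then the components of $\omega$ of degree at most $r$ are exact, and $\rho(\Pi\omega)\in\m^{r+2}\Rb$.
\end{lemma}
\begin{proof}
Elements of $I\Omega_P$ have no components of degree at most $r$. This gives the first claim. The map $\Pi$ kills $\dd P$. For $f\in I$ we have $\Pi(f\,\dd X_i)=\varepsilon(f)\,\dd X_i-X_i\,\dd f$, and $\rho(\dd f)=0$. Since $\varepsilon(f)-rf\in\n^{r+1}$, the image of $\varepsilon(f)$ in $R$ lies in $\m^{r+1}$. As $\theta x_i\in\m\Rb$, the second claim follows.
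\end{proof}

\section{The conductor and nonzero torsion}

We first prove the lower bound. Some forms of degree $N-1$ are torsion modulo exact forms. We move the others to degree $r+1$, where Lemma \ref{lem:euler} still detects them.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $X$ be a general linear form, so that its image $x$ satisfies $x\Rb=\m\Rb$. Then $\m^{N+1}\subseteq x\cdot\m^N\Rb\subseteq xR$. The ring $R/xR$ maps onto a power series ring in $n-1\geq1$ variables modulo the $r$-th power of its maximal ideal. Hence $N+1\geq r$.

For the bound we may assume that $N\leq r+1$. Write $K_{N-1}=K'\oplus K''$, where $K'=\{\eta\in K_{N-1}\mid\rho(\eta)\in x^N\Rb\}$. Put
\[
\mathcal K=K'\oplus\bigoplus_{d=N}^rK_d\oplus X^{r+2-N}K''.
\]
The last summand lies in $K_{r+1}$, and $\dim\mathcal K=\beta(n,r,N)$. Since $\rho(\Omega_d)\subseteq x^d\Rb$, we have $\rho(\mathcal K)\subseteq x^N\Rb\subseteq\cC$. By Lemma \ref{lem:H} it suffices to show that $\mathcal K\to H$ is injective.

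Let $\omega$ be in the kernel. Its components of degree at most $r$ are exact and are killed by $\iota$, so they vanish. Thus $\omega=X^{r+2-N}\eta$ with $\eta\in K''$. By \eqref{eq:cartan} and Lemma \ref{lem:euler},
\[
(r+1)\,x^{r+2-N}\rho(\eta)=\rho(\Pi\omega)\in x^{r+2}\Rb .
\]
Therefore $\eta\in K'\cap K''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $\mu X_iX_j=X_1^{b_1}\cdots X_n^{b_n}$. For positive integers $p,q$ consider
\[\omega=\mu\,(pX_i\,\dd X_j-qX_j\,\dd X_i).\]
In case (1) take $p=q=1$. Then $\rho(\omega)\in y\Rb\subseteq\cC$. In case (2) take $p=a_i$ and $q=a_j$. Then
\[
\rho(\omega)=y\Big(a_i\frac{\theta\alpha_j}{\alpha_j}-a_j\frac{\theta\alpha_i}{\alpha_i}\Big)
\]
has valuation at least $v(y)+\min\{o(\alpha_i),o(\alpha_j)\}$, so again $\rho(\omega)\in\cC$. By Lemma \ref{lem:H} it remains to show that $[\omega]\neq0$ in $H$.

Suppose that $\mu X_i,\mu X_j\notin\Mono(I)$. Consider the linear functional on $\Omega_P$ given by
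\[
\tfrac1{b_j}(\text{coefficient of }\mu X_i\,\dd X_j)-\tfrac1{b_i}(\text{coefficient of }\mu X_j\,\dd X_i).
\]
It kills $\dd P$ and $I\Omega_P$. Its value on $\omega$ is $p/b_j+q/b_i\neq0$.

In case (2b), formula \eqref{eq:cartan} gives
\[\rho(\Pi\omega)=(b_1+\dots+b_n)\rho(\omega)-(a_i-a_j)\theta y.\]
Since $v(\rho(\omega))>v(y)$ and $a_i\neq a_j$, this element has valuation $v(y)<(r+2)a_1$. So $[\omega]\neq0$ by Lemma \ref{lem:euler}.
\end{proof}

\begin{remark}\label{rem:MM}
For $\mu=1$ the condition on $\Mono(I)$ holds automatically. With $(i,j)=(n-1,n)$ we recover the criterion $a_{n-1}+a_n\geq c_R$ of \cite{MM}. Now normalize $\alpha_1=1$, as is done there. Each of the criteria of \cite{MM} on orders of units implies that $a_l+o(\alpha_l)\geq c_R$ for some $l\geq2$. Theorem \ref{criterion} requires only $a_1+a_l+o(\alpha_l)\geq c_R$.
\end{remark}

\begin{example}
Let $R=\kk\ps{\alpha_1t^{13},\alpha_2t^{14},\alpha_3t^{18},\alpha_4t^{20}}$, with arbitrary units $\alpha_l$. The semigroup $\langle13,14,18,20\rangle$ has conductor $44$, so $c_R\leq44$. The monomial $x_1^2x_3$ has valuation $44<4a_1$. Hence $\tau(\Omega_R)\neq0$ by case (2b). When all $\alpha_l=1$, we have $a_3+a_4<c_R$, $\m^3\not\subseteq\cC$ and $X_1^2X_2-X_4^2\in I$. In that case \eqref{eq:MM} fails for every $N$.
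\end{example}

G\"uttes \cite{Guttes} obtained torsion from the condition $\m^4\subseteq xR$ by comparing $\Omega_R$ with $\Omega_{R/xR}$. The same comparison works for every $r$.

\begin{proposition}\label{prop:guttes}
Suppose that $I\subseteq\n^r$ and that $\m^{r+2}\subseteq xR$ for a nonzerodivisor $x\in\m\setminus\m^2$. Then $\lambda(\tau(\Omega_R))\geq\sum_{d=2}^r\kappa_d(n-1)$. This is positive when $n\geq3$.
\end{proposition}
\begin{proof}
Write $A=R/xR=P'/J$, where $(P',\n')$ is a power series ring in $n-1$ variables and $\n'^{\,r+2}\subseteq J\subseteq\n'^{\,r}$. The ideal $\mathfrak b=\n'J+\n'^{\,r+2}$ is homogeneous and is contained in $J$. Suppose that $F\in\n'$ has differential zero in $\Omega_A$. Then $\dd(F-g)\in J\Omega_{P'}$ for some $g\in J$. Applying $\iota$ gives $\varepsilon(F-g)\in\mathfrak b$. Hence $F-g\in\mathfrak b$, and $F\in J$. So $\dim\dd A=\lambda(A)-1$.

As in Lemma \ref{lem:euler}, the space $K_2\oplus\dots\oplus K_r$ in $n-1$ variables embeds in $\Omega_A/\dd A$. Also, $\dd x$ is a nonzero element of the kernel of $\Omega_R/x\Omega_R\twoheadrightarrow\Omega_A$. Therefore $\lambda(\Omega_R/x\Omega_R)\geq\lambda(A)+\sum_{d=2}^r\kappa_d(n-1)$. Since $\Omega_R$ has rank one, $\lambda(0:_{\Omega_R}x)=\lambda(\Omega_R/x\Omega_R)-\lambda(A)$.
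\end{proof}

The curves of Theorem \ref{main}(3) satisfy $\m^{r+3}\subseteq xR$ for general $x$. So the exponent $r+2$ in Proposition \ref{prop:guttes} is also optimal.

\section{Points whose powers have no linear syzygies}\label{sec:points}

A \emph{configuration} is a finite set $Z$ of nonzero, pairwise non-proportional vectors in a finite-dimensional vector space $E$. Let $W_d(Z)\subseteq S^dE$ be the span of the powers $z^d$, $z\in Z$, and put $h_d(Z)=\dim W_d(Z)$. A \emph{relation of degree $d$} is a vector $\gamma\in\kk^Z$ with $\sum_z\gamma_zz^d=0$.

\begin{definition}
Put $\Syz_d(Z)=\ker\big(W_d(Z)\otimes E\to S^{d+1}E\big)$, where the map is multiplication. We call $Z$ \emph{$d$-tight} if $\Syz_d(Z)=0$. We call $Z$ a \emph{$d$-circuit} if it has exactly one nonzero relation of degree $d$ up to scalars, and this relation has no zero entry.
\end{definition}

Enlarging $E$ does not change $\Syz_d(Z)$. Subsets of $d$-tight configurations are $d$-tight. A $d$-circuit has at least $d+2$ points, because $d+1$ points impose independent conditions on polynomials of degree $d$.

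Regard $X_1,\dots,X_n$ as coordinates on $E$. Pair $\Omega_{d+1}$ with $S^dE\otimes E$ by
\[\langle f\,\dd X_i,\,z^d\otimes w\rangle=f(z)X_i(w).\]
Up to a nonzero scalar, the transpose of multiplication is $\dd\colon P_{d+1}\to\Omega_{d+1}$. Hence $Z$ is $d$-tight if and only if
\begin{equation}\label{eq:dual}
\Omega_{d+1}=\dd P_{d+1}+\sum_i\{f\in P_d\mid f|_Z=0\}\,\dd X_i .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $d\geq2$, and let $Z\subseteq E$ and $Z'\subseteq E'$ be $d$-tight.
\begin{enumerate}
\item $Z\cup Z'\subseteq E\oplus E'$ is $d$-tight.
\item $Z\otimes Z'=\{z\otimes z'\}\subseteq E\otimes E'$ is $d$-tight.
\item $Z$ is $(d+1)$-tight.
\item If $p\in Z$, then $W_d(Z)\cap p^{d-1}E=\kk p^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spaces $S^dE\cdot(E\oplus E')$ and $S^dE'\cdot(E\oplus E')$ meet in zero, since $2d>d+1$.

(2) Viewing powers as symmetric tensors gives $W_d(Z\otimes Z')\cong W_d(Z)\otimes W_d(Z')$. Compose multiplication with the projection $S^{d+1}(E\otimes E')\to S^{d+1}E\otimes S^{d+1}E'$. The result is the tensor product of the two injective multiplication maps.

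(3) Suppose that $\sum_zz^{d+1}w_z=0$. For $\ell,\ell'\in E^*$ put $b(\ell,\ell')=\sum_z\ell(z)\ell'(w_z)z^d$. Differentiating along $\ell$ and using $d$-tightness gives
\[\sum_zz^d\otimes\big((d+1)\ell(z)w_z+\ell(w_z)z\big)=0.\]
Thus $(d+1)b(\ell,\ell')+b(\ell',\ell)=0$. Interchanging $\ell$ and $\ell'$ shows that $b=0$. So all derivatives of $\sum_z\ell'(w_z)z^{d+1}$ vanish, for every $\ell'$. This means that $\sum_zz^{d+1}\otimes w_z=0$.

(4) If $p^{d-1}a\in W_d(Z)$, then $p^{d-1}a\otimes p-p^d\otimes a\in\Syz_d(Z)=0$. Hence $a\in\kk p$.
\end{proof}

\subsection{Tight circuits}
The configuration in the next proof, and its $2$-tightness, are due to Gao \cite[Lemma 3.1]{Gao}, who uses matrices of size $32$. We give a short argument that is independent of the size.

\begin{lemma}\label{lem:seed}
For every $d\geq2$ there is a $2$-tight $d$-circuit.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the additive group of $(d+1)\times(d+1)$ matrices over $\mathbb F_2$. Let $A\subseteq\mathcal G$ be the set of matrices of rank at most one, and let $E$ have basis $e_a$, $a\in A$. Let $Z$ consist of the vectors $z_\chi=\sum_a\chi(a)e_a$, where $\chi$ runs over the characters of $\mathcal G$. This is a configuration, since $0\in A$ and $A$ generates $\mathcal G$. A sum of $d$ elements of $A$ is a singular matrix. By orthogonality of characters, $\sum_\chi\chi(\mathrm{Id})z_\chi^d=0$. So $Z$ contains a $d$-circuit, and it suffices to show that $Z$ is $2$-tight.

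By Fourier inversion, $W_2(Z)$ has a basis $U_M=\sum_{b+c=M}e_be_c$, indexed by the matrices $M$ of rank at most two. The sum is over ordered pairs in $A$. Let $\sum w(M,a)\,U_M\otimes e_a$ be a syzygy. Fix $T\in\mathcal G$ and put $f(a)=w(T+a,a)$ whenever this is defined. The coefficient of $e_ae_be_c$ gives
\begin{equation}\label{eq:triple}
f(a)+f(b)+f(c)=0\qquad\text{if }a,b,c\in A\text{ and }a+b+c=T.
\end{equation}
We must show that each term in such an equation is zero.

Write $T=\sum_{i=1}^3u_i\otimes v_i$, allowing zero vectors. For $\xi,\zeta\in\mathbb F_2$ we also have
\[
T=u_1\otimes(v_1+\xi v_2+\zeta v_3)+(u_2+\xi u_1)\otimes v_2+(u_3+\zeta u_1)\otimes v_3 .
\]
Put $g(y)=f(u_1\otimes(v_1+y))$. Summing the four equations \eqref{eq:triple} with signs $(-1)^{\xi+\zeta}$ gives
\[g(0)-g(v_2)-g(v_3)+g(v_2+v_3)=0.\]
The same argument, applied to $T=u_1\otimes v_1+u_2\otimes(v_2+v_3)+(u_2+u_3)\otimes v_3$, gives
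\[g(0)-g(v_2+v_3)-g(v_3)+g(v_2)=0.\]
Hence $g(0)=g(v_3)$. By symmetry, for every such decomposition of $T$ and all $i\neq j$,
\[
f(u_i\otimes v_i)=f(u_i\otimes(v_i+v_j))=f((u_i+u_j)\otimes v_i).
\]
Apply this also to $T=u_1\otimes(v_1+v_2)+(u_1+u_2)\otimes v_2+u_3\otimes v_3$. We obtain
\[
f(u_1\otimes v_1)=f(u_1\otimes(v_1+v_2))=f(u_2\otimes(v_1+v_2))=f(u_2\otimes v_2).
\]
So the three terms in \eqref{eq:triple} are equal, and therefore zero.
\end{proof}

We need a circuit that is $s$-tight but not $(s-1)$-tight. Points on a conic have the right syzygies, and we glue circuits to them.

\begin{proposition}\label{prop:glue}
For every $s\geq2$ there is an $s$-tight $(s+1)$-circuit $C$ with $\Syz_{s-1}(C)\neq0$.
\end{proposition}
\begin{proof}
\emph{The conic.} Let $L=\{p_0,\dots,p_s\}$ represent $s+1$ points of a smooth conic $Q=0$, in a space $E_L$ of dimension three. Polynomials of degree $d$ restrict to the conic as arbitrary binary forms of degree $2d$. Since $2s-1\geq s+1$, polynomials of degree $s-1$ take arbitrary values on $L$. By \eqref{eq:dual}, for $d\geq s-1$ the set $L$ is $d$-tight exactly when $\dd F$ can be prescribed at all the $p_i$, with $F$ of degree $d+1$.

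The components of $\dd F$ tangent to the cone $Q=0$ amount to $2s+2$ interpolation conditions on a binary form. These cannot all be met in degree $2s$, so $\Syz_{s-1}(L)\neq0$. They can be met in degree $2s+2$. The normal components are then corrected by adding $QF'$ with $\deg F'=s-1$. So $L$ is $s$-tight.

\emph{The construction.} By Lemmas \ref{lem:seed} and \ref{lem:basic}(3) there is an $s$-tight $(s+1)$-circuit $D$. Let $E_D$ be its span, and choose distinct points $g_0,\dots,g_s\in D$. Put
\[
E=E_L\oplus E_D\oplus\bigoplus_{i=0}^s(\kk f_i\oplus U_i\oplus U_i'),\qquad \dim U_i=\dim U_i'=\dim E_D-2 .
\]
Choose a linear copy $D_i$ of $D$ that contains $p_i,f_i$ and spans $\kk p_i\oplus\kk f_i\oplus U_i$. Likewise choose a copy $D_i'$ that contains $g_i,f_i$ and spans $\kk g_i\oplus\kk f_i\oplus U_i'$. We call the $D_i$ and $D_i'$ \emph{pieces}, and we call their two named points \emph{marked}. Let $Z$ be the union of $D$ and the pieces. Let $Z_0=L\cup D\cup\{f_0,\dots,f_s\}$. Then $Z_0$ is $s$-tight by Lemma \ref{lem:basic}(1), and $Z\setminus Z_0$ is the disjoint union of the unmarked parts of the pieces.

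Let $T$ be a piece with span $E_T$ and marked points $p,f$. We claim that there is a decomposition
\[E=E_T\oplus F,\qquad F=F_p\oplus F_f\oplus F_0,\]
such that every point of $Z\setminus T$ lies in $\kk p+F_p$, in $\kk f+F_f$, or in $F$. For $T=D_i$, write $E_L=\kk p_i\oplus E_L'$ and $E_D=\kk g_i\oplus E_D'$, and take
\[
F_p=E_L'\oplus\bigoplus_{j\neq i}(\kk f_j\oplus U_j),\qquad F_f=\kk g_i\oplus U_i',\qquad F_0=E_D'\oplus\bigoplus_{j\neq i}U_j'.
\]
For $T=D_i'$, interchange the roles of $L,p_j,U_j$ and $D,g_j,U_j'$.

\emph{Tightness.} Let $w=\sum_zz^s\otimes w_z\in\Syz_s(Z)$. Let $w_T$ be the part of this sum over the unmarked points of a piece $T$. Work in the symmetric algebra of $E$ modulo the ideal generated by $F^2$. In degree $s+1$ this quotient is $S^{s+1}E_T\oplus(S^sE_T\otimes F)$. By the claim, and because $s\geq2$, the remaining terms of $w$ have image in
\[
p^sE+f^sE+p^{s-1}E_TF_p+f^{s-1}E_TF_f .
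\]
Hence so does $w_T$.

Write $w_T=w'+\sum_jy_j\otimes\nu_j$. Here $w'\in W_s(T)\otimes E_T$, $y_j\in W_s(T)$, and $(\nu_j)$ is a union of bases of $F_p$, $F_f$ and $F_0$. Put $\Lambda=\kk p^s+\kk f^s$. The image of $w'$ lies in $\Lambda E_T$. Since $T$ is $s$-tight, $w'\in\Lambda\otimes E_T$. Each $y_j$ lies in $\Lambda+p^{s-1}E_T$ or in $\Lambda+f^{s-1}E_T$. By Lemma \ref{lem:basic}(4), $y_j\in\Lambda$. Thus $w_T\in W_s(Z_0)\otimes E$ for every piece $T$. It follows that $w\in\Syz_s(Z_0)=0$.

\emph{Relations.} Let $\gamma$ be a relation of degree $s+1$ on $Z$. The projection $E\to E_T$ along $F$ sends every point outside $T$ to a multiple of $p$ or of $f$. So on the unmarked points of $T$, the vector $\gamma$ is a multiple of the relation $\gamma^T$ of $T$. Subtracting these multiples leaves a relation on $Z_0$. It is a multiple of $\gamma^D$, because $L$ has only $s+1$ points. The relations of $Z$ are therefore the vectors
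\[c\,\gamma^D+\sum_i\big(c_i\gamma^{D_i}+c_i'\gamma^{D_i'}\big).\]
Vanishing at $g_i$ makes $c_i'$ a fixed nonzero multiple of $c$. Vanishing at $f_i$ makes $c_i$ a fixed nonzero multiple of $c_i'$. Hence $C=Z\setminus\{f_i,g_i\mid0\leq i\leq s\}$ is an $(s+1)$-circuit. It is $s$-tight, and it contains $L$.
\end{proof}

\subsection{Many circuits with a small span}
Tensor products allow many circuits to share the same $s$-th powers while their $(s+1)$-st powers stay independent.

\begin{proposition}\label{prop:model}
For every $s\geq2$ there is an $s$-tight configuration $Y$, which is a disjoint union of $(s+1)$-circuits $C_1,\dots,C_f$, with the following properties.
\begin{enumerate}
\item The sum of the spaces $W_{s+1}(C_\alpha)$ is direct.
\item There are linearly independent elements $\varphi_1,\dots,\varphi_f$ with $\varphi_\alpha\in\Syz_{s-1}(C_\alpha)$.
\item $f>(s^2-1)\,h_s(Y)$.
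\end{enumerate}
\end{proposition}
\begin{proof}
Take $C\subseteq U$ as in Proposition \ref{prop:glue}, with relation $\gamma$, and take $0\neq\varphi\in\Syz_{s-1}(C)$. Put $h=h_s(C)$. For $\ell\in U^*$ the vector $(\ell(z)\gamma_z)_z$ is a relation of degree $s$. These vectors span a space of dimension at least two, so $h\leq|C|-2$. Choose $C'\subseteq C$ with $h$ elements whose $s$-th powers are independent. Let $C^\circ$ be $C$ with one point removed. The $(s+1)$-st powers of the points of $C^\circ$ are independent, and so are those of $C'$.

Fix $m\geq1$ and list the points of $(C^\circ)^{\otimes m}$ as $b_1,\dots,b_M$. Then $M\geq(h+1)^m$, and the powers $b_i^{s+1}$ are independent. For $1\leq i\leq M$ and $y=(y_j)_{j\neq i}\in(C')^{M-1}$ put
\[
C_{i,y}=\{y_1\otimes\dots\otimes y_{i-1}\otimes z\otimes y_{i+1}\otimes\dots\otimes y_M\otimes b_i\mid z\in C\}.
\]
These are $f=Mh^{M-1}$ linear copies of $C$. Let $Y$ be their union. Since $Y\subseteq C^{\otimes(M+m)}$, it is $s$-tight by Lemma \ref{lem:basic}(2), and $h_s(Y)\leq h^{M+m}$. Thus $f/h_s(Y)\geq(1+1/h)^m/h$, which gives (3) for large $m$. Property (1) follows from the independence of the $b_i^{s+1}$ and of the $(s+1)$-st powers of the points of $C'$.

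View $S^{s-1}U\otimes U$ inside $U^{\otimes s}$. After reordering tensor factors, the copy of $\varphi$ on $C_{i,y}$ is
\[
y_1^{\otimes s}\otimes\dots\otimes\varphi\otimes\dots\otimes y_M^{\otimes s}\otimes b_i^{\otimes s},
\]
with $\varphi$ in position $i$. The symmetrization of $\varphi$ is zero. So $\varphi$ and the tensors $z^{\otimes s}$, $z\in C'$, are linearly independent. The products of the first $M$ factors above are therefore independent as $(i,y)$ varies. This proves (2).
\end{proof}

\subsection{General translates}
The next lemma is a form of the stationarity lemma of \cite{BC}, which builds on work of \AA dlandsvik and of Nenashev. We include their argument in the form we need.

\begin{lemma}\label{lem:translates}
Let $\mathcal U$ be an irreducible rational $\GL(E)$-module, and let $L\subseteq\mathcal U$ be a subspace of dimension $\ell>0$. Let $g_1,\dots,g_u\in\GL(E)$ be general. Then the sum $\sum_jg_jL$ is direct if $u\leq\dim\mathcal U/\ell-\ell$, and it equals $\mathcal U$ if $u\geq\dim\mathcal U/\ell+\ell$.
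\end{lemma}
\begin{proof}
Let $a_j=\dim\big(L\cap(g_1L+\dots+g_jL)\big)$ for general $g_1,\dots,g_j$. This sequence is nondecreasing. Suppose that $a_j=a_{j+1}>0$. Then adjoining a general translate does not change the intersection. Neither, therefore, does replacing one $g_i$ by another general element. So the intersection is a fixed nonzero subspace $A$ for all general $(g_1,\dots,g_j)$. Applying this to $(g^{-1}g_1,\dots,g^{-1}g_j)$ shows that $\sum_{i\leq j}g_iL$ contains $gA$ for general $g$, and hence for all $g$. By irreducibility this sum is $\mathcal U$.

Let $j_0$ be least with $a_{j_0}>0$. The sum of $j_0$ general translates is direct, so $j_0\ell\leq\dim\mathcal U$. Since $a_j\leq\ell$, the first paragraph shows that $j_0+\ell-1$ general translates span $\mathcal U$. In particular $(j_0+\ell-1)\ell\geq\dim\mathcal U$. Both assertions follow.
\end{proof}

\section{Curves with least torsion}

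Let $Z\subseteq E=\kk^n$ be a configuration, and let $q=(q_z)_{z\in Z}$ be a family of vectors in $E$. Put $S=\prod_{z\in Z}\kk\ps t$, and define
\[
\psi\colon P\to S,\qquad\psi(F)=\big(F(tz+t^2q_z)\big)_{z\in Z}.
\]
Let $R=\psi(P)$ and $I=\ker\psi$. Let $G_d\subseteq\kk^Z$ be the space of restrictions to $Z$ of elements of $P_d$. It is the annihilator of the relations of degree $d$. For $\omega\in\Omega_d$ put
\[\omega[q]=\big(\langle\omega,z^{d-1}\otimes q_z\rangle\big)_{z\in Z}\in\kk^Z.\]
For $F\in P_d$ we then have $\psi(F)=t^dF|_Z+t^{d+1}(\dd F)[q]+\cdots$. The following criterion extends the mechanism of \cite[Proposition 2.3]{Gao} to ideals of any order.

\begin{proposition}\label{prop:curve}
Let $r\geq2$ and $1\leq N\leq r+2$. Assume the following.
\begin{enumerate}
\item[(a)] $Z$ is $r$-tight, and no nonzero element of $P_{r-1}$ vanishes on $Z$.
\item[(b)] $G_N=\kk^Z$.
\item[(c)] If $N=r+2$, then $(\dd F)[q]\in G_{r+1}$ for all $F\in P_r$.
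\item[(d)] $\eta[q]\notin G_{N-1}$ for every nonzero $\eta\in K_{N-2}$.
\end{enumerate}
Then $R$ is a curve singularity with $I\subseteq\n^r$, $\m^N\subseteq\cC$ and $\lambda(\tau(\Omega_R))\leq\beta(n,r,N)$. If $G_{N-1}$ contains no coordinate vector of $\kk^Z$, then $\cC=\m^N$.
\end{proposition}
\begin{proof}
Choose a linear form $X$ that vanishes at no point of $Z$. Then $\psi(X)S=tS$, so $S$ is finite over $R$. By (b), and after multiplying by powers of $X$, we have $G_d=\kk^Z$ for $d\geq N$. Hence $t^dS=\m^d+\m\,t^dS$, and Nakayama's lemma gives
\begin{equation}\label{eq:powers}
\m^d=t^dS\qquad(d\geq N).
\end{equation}
Thus $R$ is reduced of dimension one, $\Rb=S$, and $\m^N\subseteq\cC$.

By (a), if $d\leq r$ and $\psi(F)\in t^dS$, then $F\in\n^d$. In particular $I\subseteq\n^r$. We claim that
\begin{equation}\label{eq:lead}
\text{the coefficient of $t^{N-1}$ in any element of $R\cap t^{N-1}S$ lies in $G_{N-1}$.}
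\end{equation}
For $N-1\leq r$ this follows from what we just showed. For $N=r+2$ the element is $\psi(F)$ with $F\in\n^r$. Its coefficient is $(\dd F_r)[q]+F_{r+1}|_Z$, where $F_d$ denotes the component of degree $d$. This lies in $G_{r+1}$ by (c). The last assertion of the proposition follows from \eqref{eq:lead}, because an ideal of $S$ strictly containing $t^NS$ contains $t^{N-1}$ times a coordinate vector.

Next we show that $H$ is spanned by $K_2,\dots,K_r$. Let $d\geq r$, and let $f\in P_d$ vanish on $Z$. Then $\psi(f)\in t^{d+1}S$. If $d+1\geq N$, then $\psi(f)\in\m^{d+1}$ by \eqref{eq:powers}. Otherwise $d=r=N-2$, and the same conclusion follows from (c) and \eqref{eq:powers}. So $f\in(I\cap\n^d)+\n^{d+1}$. By Lemma \ref{lem:basic}(3), $Z$ is $d$-tight. Now \eqref{eq:dual} gives
\[
\n^d\Omega_P\subseteq\dd P_{d+1}+(I\cap\n^d)\Omega_P+\n^{d+1}\Omega_P\qquad(d\geq r).
\]
Iterating and passing to the limit, we get $\n^r\Omega_P\subseteq\dd P+I\Omega_P$. Since $\Omega_d=\dd P_d\oplus K_d$, the spaces $K_2,\dots,K_r$ span $H$.

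By Lemma \ref{lem:H}, a torsion class is therefore represented by some $\eta=\sum_{d=2}^r\eta_d$ with $\eta_d\in K_d$ and $\rho(\eta)=\theta\psi(F)$, where $F\in\n$. It suffices to show that $\eta_d=0$ for $d\leq N-2$. Suppose not, and take the least $d$ with $\eta_d\neq0$. On the branch $y=tz+t^2q_z$ we have $\theta y=y+t^2q_z$. Since $\iota\eta_j=0$, it follows that $\rho(\eta_j)=t^{j+1}\eta_j[q]+\cdots$ for each $j$. Hence
\[
\psi(F)=\frac{t^{d+1}}{d+1}\,\eta_d[q]+\cdots .
\]
Multiply by $\psi(X)^{N-2-d}$ and apply \eqref{eq:lead}. We obtain $(X^{N-2-d}\eta_d)[q]\in G_{N-1}$. This contradicts (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
By part (1), it suffices to construct curves with $\lambda(\tau(\Omega_R))\leq\beta(n,r,N)$. A curve that works for $N=r+2$ works for all larger $N$. A curve that works for $(r,N)=(2,2)$ works for $(2,3)$. Two cases remain. In both, $r$ is fixed and $n$ is large.

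\emph{Case 1: $N\in\{r-1,r\}$.} Put
\[u=\max\{\dim P_{r-1},\ \dim P_{N-1}+\kappa_{N-2}(n)\}.\]
Then $u=O(n^{r-1})$, and $u\leq\dim P_N$ for large $n$. Choose $u$ general pairs $(z,q_z)\in E\times E$. On a finite-dimensional space of polynomial functions, evaluation at general points has maximal rank. This gives (b) and the second half of (a). It also gives (d), when applied to the functions
\[(z,w)\mapsto F(z)+\langle\eta,z^{N-3}\otimes w\rangle,\qquad F\in P_{N-1},\ \eta\in K_{N-2};\]
for $N\leq3$ there is nothing to prove. Condition (c) is vacuous. Finally, $\dim S^{r+1}E/n-n$ grows like $n^r/(r+1)!$, which exceeds $u$ for large $n$. By Lemma \ref{lem:translates}, the sum of the spaces $z^rE$ is direct. So $Z$ is $r$-tight, and Proposition \ref{prop:curve} applies.

\emph{Case 2: $N\in\{r+1,r+2\}$ and $N\geq4$.} Put $s=N-2$. Take $Y$, $f$ and $\varphi_1,\dots,\varphi_f$ from Proposition \ref{prop:model}, and embed the span of $Y$ in $E$. Since $s\leq r$, the configuration $Y$ is $r$-tight. Put
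\[
h=h_r(Y),\qquad u=\lceil\kappa_s(n)/f\rceil+f+\dim P_{r-1}.
\]
Let $Z=g_1Y\cup\dots\cup g_uY$ for general $g_j\in\GL(E)$.

The subspace $W_r(Y)E$ of $S^{r+1}E$ has dimension $nh$, and
\[
\frac{\dim S^{r+1}E}{nh}-nh=\frac{n^r}{(r+1)!\,h}+O(n^{r-1}).
\]
If $s=r-1$, then $u=O(n^{r-1})$. If $s=r$, then
\[u=\frac{(r-1)\,n^r}{r!\,f}+O(n^{r-1})\qquad\text{and}\qquad f>(r^2-1)h.\]
In either case Lemma \ref{lem:translates} shows that the sum of the spaces $W_r(g_jY)E$ is direct for large $n$. Consequently $Z$ is an $r$-tight configuration. Since $s+1\in\{r,r+1\}$, the sum of the spaces $W_{s+1}(g_jY)$ is direct as well. Moreover, $Z$ contains $\dim P_{r-1}$ general points of $E$. So (a) holds.

Thus $Z$ is a disjoint union of $(s+1)$-circuits $Z_\alpha$, and their relations $\gamma^\alpha$ span all relations of degree $s+1$ on $Z$. Let $\nu$ be a relation of degree $s+2$, and let $z_0\in Z_\alpha$. Choose a linear form $\ell$ that vanishes at another point of $Z_\alpha$ but not at $z_0$. Then $(\ell(z)\nu_z)_z$ is a relation of degree $s+1$. Its restriction to $Z_\alpha$ is a multiple of $\gamma^\alpha$ with a zero entry, so that restriction is zero. Hence $\nu_{z_0}=0$. This proves (b).

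The module $\mathcal U=\ker(S^{s-1}E\otimes E\to S^sE)$ is irreducible by Pieri's formula. It is the annihilator of $\dd P_s$, so it pairs perfectly with $K_s$ and has dimension $\kappa_s(n)$. Each circuit $Z_\alpha$ carries a translate $\phi_\alpha\in\Syz_{s-1}(Z_\alpha)$ of one of $\varphi_1,\dots,\varphi_f$. By Lemma \ref{lem:translates} and the choice of $u$, the $\phi_\alpha$ span $\mathcal U$. No entry of $\gamma^\alpha$ is zero, so we can choose the vectors $q_z$ in such a way that
\[
\phi_\alpha=\sum_{z\in Z_\alpha}\gamma^\alpha_z\,z^{s-1}\otimes q_z\qquad\text{for every }\alpha .
\]
For $\omega\in\Omega_s$ we then have $\sum_{z\in Z_\alpha}\gamma_z^\alpha\,\omega[q]_z=\langle\omega,\phi_\alpha\rangle$. Therefore $\omega[q]\in G_{s+1}$ if and only if $\omega$ annihilates $\mathcal U$, that is, if and only if $\omega\in\dd P_s$. This proves (c) and (d).

Every point of $Z$ lies in a circuit, so $G_{s+1}$ contains no coordinate vector. Proposition \ref{prop:curve} now gives $I\subseteq\n^r$, $\cC=\m^N$ and $\lambda(\tau(\Omega_R))\leq\beta(n,r,N)$. For $N=r+2$ this bound is zero, which proves (3).
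\end{proof}

\end{document}
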